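# Heegaard splittings of surgeries on two-bridge knots, and of the Weeks manifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kobayashi proved that every Heegaard splitting of genus at least three of a two-bridge knot exterior is stabilized. We extend this to Dehn fillings, in every genus and for every slope that is not an even integer. The only further unstabilized splittings are horizontal ones, which can be read off from continued fractions. In particular, Kobayashi's conclusion holds for every hyperbolic surgery on the figure-eight knot. The same method shows that the Weeks manifold has exactly one Heegaard surface of each genus g ≥ 2.

## 1. Introduction

Let M be a compact, orientable, irreducible 3-manifold whose boundary is an incompressible torus. Write M(r) = M ∪ U for the filling of slope r, and J for the core of the solid torus U. When M is the exterior E(K) of a knot, write K(r). The intersection number of two slopes is Δ. Heegaard surfaces are unoriented and counted up to isotopy.

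A Heegaard surface of M(r) is **vertical** if it is isotopic to a Heegaard surface of M. It is **horizontal** if it is isotopic to F ∪ A, where F ⊂ M is an essential surface and A ⊂ U is an annulus with core J. In that case F has two boundary components, and their slope s satisfies Δ(r,s) = 1.

### Previous results

Let K be a non-trivial two-bridge knot. Kobayashi [K2, Theorem 1.1, Corollaries 1.2 and 1.3] proved the following; the uniqueness uses a result of Hagiwara.

> **(K)** For each g ≥ 3, E(K) has exactly one Heegaard surface of genus g, and it is stabilized.

The genus two surfaces come from six standard tunnels [K1]. Scharlemann and Tomova [ST] extended (K) to bridge surfaces of (S³,K).

To pass to closed manifolds one needs to know when J is isotopic into a given Heegaard surface of M(r).

- The explicit results depend on the genus g of the surface. After work of Moriah and Rubinstein [MR], Rieck [Ri] showed that q ≥ 18(g+1) suffices for p/q surgery on a hyperbolic knot. Futer and Purcell [FP] need slope lengths greater than 2π(2g−1). For non-integral surgery, Baker, Gordon and Luecke [BGL] bound the bridge number of J, with some exceptions, by a linear function of g.
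- The best result independent of g is due to Rieck and Sedgwick [RS1]. Outside a finite set of slopes depending on M, the core is isotopic into every Heegaard surface. With [RS2] and (K), this gives the conclusions of Theorem B below outside an unspecified finite set of slopes for each knot.

Colding, Gabai and Ketover [CGK] give an algorithm that lists the irreducible splittings of a closed non-Haken hyperbolic 3-manifold. To my knowledge, the list was not known for the smallest closed hyperbolic 3-manifold, the Weeks manifold [GMM].

### New results

The main theorem locates the exceptional slopes, uniformly in the knot and in the genus.

**Theorem A.** *The core J is isotopic into every Heegaard surface of M(r) in each of the following cases.*

*(a) M is the exterior of a non-trivial two-bridge knot, and r ∈ ℚ is not an even integer.*

*(b) M is a once-punctured torus bundle with hyperbolic monodromy and fibre slope λ, and Δ(r,λ) ≥ 5.*

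Let K be the two-bridge knot with fraction u/v. An *expansion of length k* is an expression

u/v = b₀ + 1/(b₁ − 1/(b₂ − ⋯ − 1/b_k)), with all bᵢ ∈ ℤ and |b₁|, …, |b_k| ≥ 2.

There are finitely many expansions. Each gives a spanning surface of K, plumbed from k bands. Its boundary slope, which we call the *slope of the expansion*, is an even integer computed explicitly in [HT].

**Theorem B.** *Let K be a non-trivial two-bridge knot. Suppose r = p/q, in lowest terms with q ≥ 1, is not an even integer.*

1. *Every unstabilized Heegaard surface of K(r) either comes from one of the six tunnels of K or is horizontal. The genus of a horizontal surface is the length of an expansion whose slope s satisfies r = s ± 1/q.*
2. *Let g ≥ 3, and suppose no expansion of length g has slope s with r = s ± 1/q. Then K(r) has exactly one Heegaard surface of genus g, and it is stabilized. This applies to all g ≥ 3 if p ≢ ±1 (mod 2q).*
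3. *Any two Heegaard surfaces of K(r) of the same genus g ≥ 2 become isotopic after one stabilization.*

For q ≥ 6 the condition on expansions in (2) is also necessary; see Remark 5.2.

**Corollary C.** *Let K be the figure-eight knot and r ∈ ℚ ∖ {0, ±2, ±4}. For each g ≥ 3, K(r) has exactly one Heegaard surface of genus g, and it is stabilized. This covers every hyperbolic surgery on K.*

**Theorem D.** *The Weeks manifold has exactly one Heegaard surface of each genus g ≥ 2.*

Theorem B and Corollary C use (K), while Theorems A and D do not. We do not treat even integer slopes on a general two-bridge knot, and we do not remove repetitions from the list in Theorem B(1).

The proof of Theorem A begins with thin position [Ga] and a comparison of two families of surfaces, in the manner of [GL], [RuS] and [CS]. We then follow level arcs, as in [HT] and [FH]. The new ingredients are a residue attached to these arcs, which controls the boundary slope, and the analysis of the one level that may contain two saddles.

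## 2. A position with no trivial arcs

In case (a), let P × [0,1] ⊂ M be a product neighbourhood of the four-holed bridge sphere. Its levels P_t have meridional boundary. In case (b), let P_t, t ∈ S¹, be the fibres. In both cases the slope of ∂P_t differs from r.

**Proposition 2.1.** *Suppose J is not isotopic into the Heegaard surface Σ of M(r). Then Σ can be isotoped to meet U in a non-empty set of meridian discs, so that Q = Σ ∩ M has the following properties.*

- **(P1)** *∂Q meets every ∂P_t transversely and minimally.*
- **(P2)** *All but finitely many levels are regular, that is, transverse to Q. In a regular level, no arc of Q ∩ P_t is boundary-parallel in P_t.*
- **(P3)** *Across a critical level, Q ∩ P_t changes only by isotopy, births or deaths of trivial circles, and band moves at saddles. Each level has at most one saddle, except possibly for one* double level*, which has two.*
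- **(P4)** *In case (a), P₀ and P₁ are regular. Their arcs of intersection with Q are parallel in Q to the arcs of ∂Q lying outside P × (0,1).*

*Proof.* **Step 1: thin position.** Identify the complement of spines of the two handlebodies with Σ × ℝ. Put J in Morse position there, with distinct critical values. Minimize first the number of maxima, and then the number of pairs consisting of a maximum and a lower minimum. Take Σ to be a level such that the next critical point above is a maximum and the next one below is a minimum. Take U thin.

The curves ∂Q cut ∂M into annuli, lying alternately above and below Σ. An *upper disc* is an embedded disc in M bounded by an arc in Q and a spanning arc of an annulus above Σ. Its interior may meet Q. Define *lower discs* in the same way. The two neighbouring critical points give an upper disc and a lower disc whose interiors miss Q.

*No upper disc is disjoint from a lower disc.* Suppose otherwise. Extend the two discs radially through U to arcs J₊ and J₋ of J. Use them to move J₊ and J₋ to arcs in Σ with disjoint interiors. There are three cases.

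- If J₊ and J₋ share both endpoints, J now lies in Σ.
- If they share one endpoint, tilting their union reduces the number of maxima.
- If they are disjoint, make J₊ a single maximum just below Σ and J₋ a single minimum just above Σ. Either the number of maxima drops, or it is unchanged and the second complexity drops.

Each case is a contradiction.

**Step 2: the boundary.** Arrange (P1). Fix a collar C of ∂M in which Q and one level P_* are vertical. In case (a), take P_* to be the middle level.

In case (a), each component of the complement of P × [0,1] is a regular neighbourhood of two meridional annuli of ∂M and an arc joining them. Make these neighbourhoods thin. Then each of P₀ and P₁ consists of two boundary-parallel annuli in C, joined by a tube whose feet miss Q. Any surface that agrees with Q in C meets the tubes only in closed curves, so its arcs are as in (P4).

**Step 3: a family of positions.** Take an upper disc whose interior misses Q. We may assume that it meets C in a vertical rectangle contained in P_*. An ambient isotopy fixed on C shrinks this disc into P_*, and carries Q to a surface Q₁. A lower disc gives a surface Q₀ in the same way. Thus there is an isotopy Q_z, z ∈ [0,1], fixed on C.

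Perturb it slightly, keeping the boundary fixed, so that the functions t|Q_z form a generic one-parameter family [Ce]. For each z there is then at most one degeneracy, either a birth–death point or a pair of equal critical values. So every Q_z satisfies (P3). The transverse arcs constructed above survive the perturbation.

Let Z₊ be the set of z for which some regular level contains an upper disc for Q_z. Define Z₋ using lower discs. Both sets are open, 1 ∈ Z₊, and 0 ∈ Z₋. Discs in different levels are disjoint, and so are distinct outermost discs in the same level. Hence Z₊ ∩ Z₋ = ∅ by Step 1.

Since [0,1] is connected, some z lies in neither set. An outermost boundary-parallel arc in a level cuts off an upper or a lower disc, so this Q_z satisfies (P2). Finally, replace P₀ and P₁ by nearby regular levels. ∎

## 3. Proof of Theorem A(a)

Let r = p/q, and suppose J is not isotopic into Σ. Take Q as in Proposition 2.1. We show that r is an even integer.

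Choose the product structure on P × [0,1] so that ∂Q is vertical. Each of the four circles of ∂P then carries n = q|∂Q| fixed *marked points*. Since Q separates, n is even, and n ≥ 2.

A *system* is a properly embedded 1-manifold in P whose boundary is the set of marked points. It is *tight* if none of its arcs is boundary-parallel. The regular levels give tight systems 𝒜_t.

A *face* is a component of P cut along the arcs; closed curves are ignored here. The boundary of a face alternates between *sides*, which are arcs of the system, and *corners*, which lie in ∂P. We name disc faces by their number of sides.

### 3.1 Tight systems and their residues

A tight system has no *loop*, meaning an arc with both ends on one circle i. Indeed, such an arc would cut off an annulus containing exactly one other circle j. All n arcs leaving j would end on i, so i would carry at least n+2 endpoints.

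Let w_ij be the number of arcs joining circles i and j. Each circle has n endpoints, so

w₁₂ = w₃₄, w₁₃ = w₂₄, w₁₄ = w₂₃.

Call two arcs *opposite* if together they meet all four circles. The 2n arcs can be divided into n opposite pairs. The *type* of an arc is the partition 12|34, 13|24 or 14|23 that it determines. Arcs joining the same two circles are parallel, because the other two circles are joined by an arc. Besides bigons, the faces are therefore:

- one annulus, if one type occurs;
- two squares, if two types occur;
- four triangles, if three types occur.

The double cyclic cover of M restricts to a double cover of P. Each boundary circle is covered by one circle with 2n marked points. Label these consecutively by ℤ/2n, following the boundary orientation. For an arc a, set

c(a) = the sum of the labels at the ends of a lift of a, in ℤ/2n.

The covering involution adds n to every label, so c(a) does not depend on the lift.

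A disc face lifts to the cover. If its successive corners run from label xᵢ to label xᵢ+1, its successive sides have values xᵢ + 1 + xᵢ₊₁. Thus the two sides of a bigon have the same value. In a square, the two pairs of opposite sides have the same sum, namely x₁+x₂+x₃+x₄+2. Hence, **if 𝒜 is tight and has at most two types, the residue**

I(𝒜) = c(a) + c(a′) ∈ ℤ/2n

**is the same for all opposite pairs a, a′.**

### 3.2 One saddle

All our band moves respect the transverse orientation of Q. In particular, a band from an arc to itself splits off a closed curve.

**Lemma 3.1.** *Let the tight systems 𝒜 and 𝒜′ differ by one band move. If the band joins two distinct arcs, these are opposite sides of a square or of the annulus. If 𝒜 has at most two types, then so does 𝒜′, and I(𝒜) = I(𝒜′).*

*Proof.* Suppose the band does not join two distinct arcs. Then the pairing of the marked points is unchanged. At most one arc changes, by absorbing or splitting off a closed curve. A closed curve in a tight system misses an opposite pair, so it has an even number of boundary circles on each side. It therefore lifts to the double cover, and no value of c changes.

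Suppose the band joins two distinct arcs. Orient them as sides of the face containing the band, say i → j and k → l. The new arcs run from i to l and from k to j. In each face listed above, two sides that meet a common circle have j = k or l = i, and the move would create a loop. So the two arcs are opposite, and the face is a square or the annulus.

The same applies to the inverse move, so 𝒜′ has at most two types. Since n ≥ 2, some opposite pair is untouched, and it computes both residues. ∎

By (P4), 𝒜₀ and 𝒜₁ each have one type. Applying the lemma upward from P₀ and downward from P₁ shows that **every 𝒜_t has at most two types**. It also shows that the residue can change only at the double level.

### 3.3 The double level

**Lemma 3.2.** *The residue does not change at the double level.*

*Proof.* Let 𝒜 and 𝒜′ be the systems just below and just above it. They differ by moves along two disjoint bands σ and τ. Let 𝒜_σ and 𝒜_τ be the results of making only one of the moves. If either is tight, apply Lemma 3.1 twice.

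Suppose neither is tight. Then each band joins two distinct arcs that meet a common circle. The band τ must have a foot on each boundary-parallel arc of 𝒜_σ, since no such arc survives in 𝒜′. So the two bands touch at most three arcs of 𝒜. If n ≥ 4, one of the n opposite pairs is untouched, and we are done.

There remains n = 2. Then q = 1, so a meridian of K is a longitude of U and is isotopic to J. We obtain a contradiction by finding **a simple closed curve on Q that is isotopic in M to a meridian**.

A monogon face of 𝒜_σ cannot contain σ, because the face containing σ meets both new arcs. So σ cuts off a single corner of a face of 𝒜, say between the arcs α and β. The band τ has a foot on the side of this monogon. It does not lie inside the monogon, for then 𝒜′ would still have a loop. So τ lies in the face on the other side of α or β. The same statements hold with σ and τ exchanged.

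**Case 1: τ also joins α to β.** The two bands lie in different faces.

If there are two types, α and β meet just one common circle, and the bands cut off the two corners on that circle. If there is one type, one band cuts off a corner of the annulus. The other crosses the bigon, so it cuts off the other corner on the same circle.

In either case the cores of the bands, together with subarcs of α and β, form a boundary-parallel curve in P. Collapsing the cores to the saddle points gives such a curve in the critical level of Q, as required.

**Case 2: the bands touch three arcs.** Now there are two types. The four arcs form a cycle, which divides P into a *front* square and a *back* square. We can name the arcs and circles so that

β joins 1 to 2, γ joins 2 to 3, ε joins 3 to 4, α joins 4 to 1,

and so that the following hold.

- σ lies in the front and joins α to β.
- τ lies in the back and joins β to γ.
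- Going along β from circle 1, the foot of τ comes before the foot of σ.

This configuration has the symmetry

(∗) 1 ↔ 2, 3 ↔ 4, α ↔ γ, σ ↔ τ, front ↔ back.

The arcs of 𝒜′ are ε, an arc from 1 to 3, an arc from 2 to 4, and an arc β′ from 1 to 2. The arc β′ follows α from circle 1 to σ, crosses along σ, runs back along β to τ, crosses along τ, and follows γ to circle 2.

Both 𝒜 and 𝒜′ have two types, whereas 𝒜₀ and 𝒜₁ have one. So there is a nearest saddle below the double level that joins two distinct arcs, and a nearest one above. Between these two saddles all faces are discs. Hence all closed level curves there are trivial, and the other critical levels in that range do not change the isotopy classes of the arcs. By Lemma 3.1, the lower saddle, viewed from above, is a band δ joining opposite sides of a square of 𝒜. The upper saddle is a band δ′ joining opposite sides of a square of 𝒜′.

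Take a slab extending just beyond these two saddles. Choose a regular level at each end, and one between each two consecutive critical levels. Surger Q along all closed curves in these levels, innermost first, and discard the closed components in the slab. Away from the four bands, the remaining pieces are discs joining isotopic arcs. They can be made vertical, since P × [0,1] is irreducible.

The result is therefore isotopic to a *model surface*. It consists of vertical strips and four horizontal bands: δ at the bottom, σ and τ in the middle, and δ′ at the top. We may place δ and δ′ anywhere in their isotopy classes in their squares.

A simple closed curve on the surgered surface can be pushed off the surgery discs, so it is isotopic in M to a curve on Q. A simple closed curve in P made of subarcs of 𝒜 and cores of the four bands is isotopic to a curve on the model: insert vertical segments at the feet of δ and δ′. It is therefore enough to find a boundary-parallel curve of this kind in P.

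*(i) δ joins α to γ.* By (∗), assume δ is in the front, and place it disjoint from σ. Follow σ, α, δ, γ, τ, β. This curve passes from β to γ through the front and returns through the back. It encircles circle 2.

*(ii) δ′ joins the arc from 1 to 3 to the arc from 2 to 4.* Turn the slab upside down. The two dual bands form the same configuration on 𝒜′, with β′ in place of β. So (i) applies.

*(iii) δ joins β to ε, and δ′ joins β′ to ε.* By (∗), assume δ is in the front. Put its foot on β between the foot of σ and circle 2. The two squares of 𝒜′ lie on the two sides of ε, so there are two possibilities.

- Suppose δ′ leaves ε on the front side. Draw it in the front, disjoint from δ, ending on γ between circle 2 and the foot of τ. This part of γ belongs to β′. The curve following δ, ε, δ′, γ, τ, β encircles circle 2.
- Suppose δ′ leaves ε on the back side. Draw it in the back, disjoint from τ, ending on α between circle 1 and the foot of σ. This part of α belongs to β′. The curve following σ, β, δ, ε, δ′, α encircles circle 4.

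These cases are exhaustive, and each gives the contradiction. ∎

### 3.4 The slope

We now know that I(𝒜₀) = I(𝒜₁). Since K is a knot, we can renumber the circles so that 𝒜₁ has type 12|34 and 𝒜₀ has type 14|23. Let c₁₂, c₃₄ be the values of c on the arcs of 𝒜₁, and c₂₃, c₄₁ the values on the arcs of 𝒜₀.

Follow the preimage of ∂Q in the double cover once along K. By (P4), crossing the bridge from circle i to circle j changes a label x to c_ij − x. The return map is therefore

x ↦ c₄₁ − (c₃₄ − (c₂₃ − (c₁₂ − x))) = x + I(𝒜₀) − I(𝒜₁) = x.

So a curve of slope r closes up after running once along K, and it lifts to a closed curve in the double cyclic cover. The first statement says that q = 1, and the second that p is even. This proves Theorem A(a). ∎

## 4. Proof of Theorem A(b)

Let φ be the monodromy, and let d = Δ(r,λ) ≥ 5. Suppose J is not isotopic into Σ, and take Q as in Proposition 2.1. Each regular fibre meets Q in m = d|∂Q|/2 ≥ 5 essential arcs. These fall into at most three parallel families.

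**Three families cannot occur.** Suppose they do. The faces are then bigons and two triangles, and all closed curves are trivial. A band joining two distinct arcs would cut off a corner and create a boundary-parallel arc. So a single saddle cannot change the isotopy classes of the arcs.

Going around the base circle, we see that the three slopes can change only at the double level. A hyperbolic matrix moves every triangle of the Farey tessellation a distance at least two in the dual tree. Hence the double level exists. The weighted triples of slopes on its two sides differ by φ, and they share at most one slope.

As in Lemma 3.2, the two bands touch at most three arcs: if one band joins two distinct arcs, the other must have a foot on one of them. On each side of the double level, two of the families consist entirely of touched arcs, so their weights sum to at most three.

The three weights have the same parity. Indeed, Q separates, and one can pass from one triangle to the other across any of the three families. So on both sides the weights are 1, 1, m−2. The heaviest family contains an untouched arc, so it has the same slope on both sides. Then φ fixes this slope, which is impossible.

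**The residue.** Label the 2m endpoints consecutively by ℤ/2m, transporting the labels along ∂Q as t varies. Suppose the families have weights w and m−w, where w = m is allowed. After a shift of labels, the arcs join

- i to m+w+1−i, for 1 ≤ i ≤ w;
- w+j to 2m+1−j, for 1 ≤ j ≤ m−w.

So all arcs in a level have the same label sum modulo m. A critical level touches at most four arcs, and m ≥ 5, so this sum does not change with t.

One circuit of the base shifts the labels by some ρ ∈ ℤ/2m. Each component of ∂Q meets the boundary of a fibre d times, so ρ has order d. Invariance of the sum gives 2ρ ≡ 0 (mod m), and hence 4ρ ≡ 0 (mod 2m). Thus d divides 4, a contradiction. ∎

## 5. The classification

The following proposition is essentially due to Rieck and Sedgwick [RS1, RS2]. We include a proof of the form we need.

**Proposition 5.1.** *Suppose M has no closed essential surface, r is not a boundary slope, and J is isotopic into every Heegaard surface of N = M(r). Then every stabilized Heegaard surface of N is vertical. Every unstabilized one is strongly irreducible, and is vertical or horizontal.*

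*Proof.* Suppose J lies on a Heegaard surface. Push J slightly into one handlebody. Add to the other handlebody a neighbourhood of J and of a short vertical arc leading to J. This is a stabilization, and J is a core of the enlarged handlebody. So stabilized surfaces are vertical.

We have N ≠ S³, since otherwise J would lie on a Heegaard sphere and M would be a solid torus. As M is irreducible, J therefore lies in no ball.

The manifold N is irreducible and non-Haken. Otherwise, an essential sphere or surface meeting J minimally would give a closed essential surface in M, or an essential surface of slope r. By the theorems of Waldhausen [Wa] and Casson–Gordon [CG], an unstabilized splitting N = V ∪_Σ W is then strongly irreducible. Put J on Σ, and let F = Σ ∩ M.

Suppose F is incompressible. Since ∂M is a torus, F is essential or is a boundary-parallel annulus. In the first case Σ is horizontal. In the second, Σ bounds a solid torus with core isotopic to J, so Σ is vertical.

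Suppose F compresses, say in W. Since J is essential on Σ, the compressing disc is a meridian disc of W. Push J into W, off this disc. Choose a maximal family of disjoint, non-parallel meridian discs of W that miss J. Let W₀ be the complementary handlebody containing J, shrunk slightly. It is not a ball, and by maximality ∂W₀ is incompressible in W₀ − J.

Now Σ is a non-trivial, strongly irreducible Heegaard surface of N − int W₀. A manifold with such a splitting has incompressible boundary [CG]. So ∂W₀ is incompressible in M, and is therefore parallel to ∂M. Hence J is a core of W, and Σ is vertical. ∎

We use the following facts from Hatcher and Thurston [HT].

- E(K) has no closed essential surface.
- Every connected essential surface with boundary is carried by a branched surface associated to an expansion, and has the slope of that expansion.
- If the expansion has length k and the surface meets a meridian n times, its Euler characteristic is n(1−k).
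- Essential Seifert surfaces come from the unique expansion with b₁, …, b_k all even.

**Proof of Theorem B.** Boundary slopes are even integers, so r is not one. By Theorem A(a), Proposition 5.1 applies.

An unstabilized vertical surface has genus two by (K). It comes from one of the six tunnels by [K1].

For a horizontal surface F ∪ A, the slope s of F is an integer with Δ(r,s) = 1. So r = s ± 1/q, and F meets a meridian twice. Either F is connected or it consists of two Seifert surfaces. In both cases χ(F) = 2−2k, where k is the length of an expansion of slope s. So F ∪ A has genus k. This proves (1).

Under the hypothesis of (2), every Heegaard surface of genus g is vertical, and (K) applies. If r = s ± 1/q with s even, then p ≡ ±1 (mod 2q), which gives the last sentence of (2).

In (3), the two stabilized surfaces are vertical and have the same genus, at least three. They are isotopic by (K). ∎

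**Remark 5.2 (sharpness).** Take an expansion of length k ≥ 2 and slope s. The frontier F of a regular neighbourhood of its spanning surface is essential [HT], and cuts E(K) into two handlebodies. So K lies on a genus k Heegaard surface of S³, with incompressible complement F.

A theorem of Casson and Gordon [MS, Appendix] concerns a curve on a weakly reducible Heegaard surface whose complement is incompressible on both sides. It states that ±1/q surgery in the surface framing gives a strongly irreducible splitting when q ≥ 6. Thus K(s ± 1/q) has an irreducible splitting of genus k for every q ≥ 6.

**Proof of Corollary C.** The figure-eight knot has three expansions, with (b₁,b₂) equal to (2,−2), (3,2) and (−2,−3). All have length two, and their slopes are 0 and ±4. So r is not a boundary slope, and all horizontal surfaces have genus two.

If r is not an even integer, apply Theorem B. Otherwise r is an integer with |r| ≥ 6. The exterior is a hyperbolic once-punctured torus bundle with λ = 0, so Δ(r,λ) = |r|. Apply Theorem A(b), Proposition 5.1 and (K). ∎

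## 6. The Weeks manifold

Let M be the figure-eight sister. This is the once-punctured torus bundle with monodromy −Φ, where Φ is the matrix with rows (2,1) and (1,1). We have H₁(M) ≅ ℤ ⊕ ℤ/5. We use these known facts.

- M is the 5-filling of one cusp of the Whitehead link exterior, with the sign convention of [DT, §9]. In the standard coordinates on the other cusp, the fibre slope is 0, the lens space slopes are ∞, 1 and 2, and the Weeks manifold is N = M(5/2). See [DT, MP].
- M has no closed essential surface, and its boundary slopes other than 0 are at distance four from 0 [FH].
- The closure of the 3-braid σ₁σ₂⁻¹, together with its axis, is the link 6²₂ [Mc, §11]. This is the two-bridge link with fraction 3/10.

Since Δ(5/2, 0) = 5 and Δ(5/2, 4/k) = |5k−8| ≥ 2, no boundary slope is within distance one of 5/2. So N has no horizontal Heegaard surface. Theorem A(b) and Proposition 5.1 give:

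> Every unstabilized Heegaard surface of N is isotopic to a strongly irreducible Heegaard surface of M.

Here strong irreducibility passes from N to M, because disjoint meridian discs in M are also disjoint meridian discs in N.

**Lemma 6.1.** *M has at most two strongly irreducible Heegaard surfaces.*

*Proof.* The monodromy triangulation of M [FH] consists of two regular ideal tetrahedra, and has two edges e and e′. As for the figure-eight knot, the pairs of opposite edges in each tetrahedron are (e,e), (e,e′) and (e′,e′).

By the theorem of Rubinstein and Stocking, in the form given in [La, §2 and Theorem 4.2], a strongly irreducible Heegaard surface can be made almost normal. It then consists of triangles, quadrilaterals and one exceptional piece. That piece is an octagon, or two normal discs joined by a tube parallel to an edge.

Let w and w′ be the numbers of intersections of the surface with e and e′. In each tetrahedron, the sums over the three pairs of opposite edges are

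2w, w+w′, 2w′.

Up to order, a triangle contributes (1,1,1) to these sums, a quadrilateral (0,2,2), and an octagon (4,2,2). Quadrilaterals in one tetrahedron are parallel, and cannot coexist with an octagon.

In the tetrahedron without the exceptional piece, the two largest sums are therefore equal. This forces w = w′. Then all three sums agree in both tetrahedra, so there are no quadrilaterals and no octagon.

The surface thus consists of one or two boundary-parallel tori and one tube. If there are two tori, the surface lies in a collar of ∂M. This is impossible, since a Heegaard surface carries π₁(M). So it is the frontier of a regular neighbourhood of ∂M ∪ e or of ∂M ∪ e′. ∎

**Lemma 6.2.** *M has two non-isotopic Heegaard surfaces of genus two that become isotopic in N.*

*Proof.* The double cover of S³ branched over 6²₂ is the lens space L = L(10,3). Let J₀ ⊂ L be the preimage of the braid axis. The discs spanning the axis lift to once-punctured tori, so the exterior of J₀ is a bundle with monodromy ±Φ.

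The meridian s of J₀ double covers a meridian of the axis, so it meets the boundary of a fibre twice. Hence 10 = |H₁(L)| = 2|2 − trace|. The trace is therefore −3, and the exterior is M. As s is a lens space slope at distance two from 0, we have s = 2.

The two-bridge sphere lifts to a Heegaard torus. It divides L into solid tori V₁ and V₂, each meeting J₀ in a trivial arc. Let Wᵢ = Vᵢ ∩ M, a handlebody of genus two. Pushing ∂Wᵢ into the interior of M gives a Heegaard surface Σᵢ of M. Indeed, its other side in L is the other solid torus together with a neighbourhood of J₀, and this is a handlebody with J₀ as a core.

The surfaces ∂W₁ and ∂W₂ differ only in the two complementary annuli Wᵢ ∩ ∂M, which have slope s. Since Δ(2, 5/2) = 1, these annuli are parallel through the filling solid torus of N. So Σ₁ and Σ₂ are isotopic in N.

The group H₁(Wᵢ) has a basis cᵢ, s, where cᵢ is a core of Vᵢ. It maps onto H₁(M). So

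ωᵢ = cᵢ ∧ s

generates Λ²H₁(M) ≅ ℤ/5. Up to sign, ωᵢ does not depend on the basis of H₁(Wᵢ).

An isotopy from Σ₁ to Σ₂ in M would carry the handlebody side to the handlebody side, and so would give ω₂ = ±ω₁. But the two cores of L(10,3) satisfy c₂ = ±3c₁ in H₁(L) = H₁(M)/⟨s⟩. Hence ω₂ = ±3ω₁, and this differs from ±ω₁ in ℤ/5. ∎

**Proof of Theorem D.** Since N is hyperbolic, it has no Heegaard surface of genus less than two. So Σ₁ and Σ₂ are unstabilized in N. By Proposition 5.1 they are strongly irreducible in N, and hence in M.

By Lemmas 6.1 and 6.2, they are the only strongly irreducible Heegaard surfaces of M, and they are isotopic in N. Thus N has exactly one unstabilized Heegaard surface, and it has genus two. Every other Heegaard surface is obtained from it by stabilization, which is unique up to isotopy. ∎

## References

[BGL] K. Baker, C. Gordon, J. Luecke, *Bridge number, Heegaard genus and non-integral Dehn surgery*, Trans. Amer. Math. Soc. 367 (2015); arXiv:1202.0263.

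[Ce] J. Cerf, *La stratification naturelle des espaces de fonctions différentiables réelles et le théorème de la pseudo-isotopie*, Publ. Math. IHÉS 39 (1970).

[CG] A. Casson, C. Gordon, *Reducing Heegaard splittings*, Topology Appl. 27 (1987).

[CGK] T. Colding, D. Gabai, D. Ketover, *On the classification of Heegaard splittings*, Duke Math. J. 167 (2018).

[CS] D. Cooper, M. Scharlemann, *The structure of a solvmanifold's Heegaard splittings*, Turkish J. Math. 23 (1999).

[DT] N. Dunfield, W. Thurston, *The virtual Haken conjecture: experiments and examples*, Geom. Topol. 7 (2003).

[FH] W. Floyd, A. Hatcher, *Incompressible surfaces in punctured-torus bundles*, Topology Appl. 13 (1982).

[FP] D. Futer, J. Purcell, *Explicit Dehn filling and Heegaard splittings*, Comm. Anal. Geom. 21 (2013); arXiv:1204.3617.

[Ga] D. Gabai, *Foliations and the topology of 3-manifolds III*, J. Differential Geom. 26 (1987).

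[GL] C. Gordon, J. Luecke, *Knots are determined by their complements*, J. Amer. Math. Soc. 2 (1989).

[GMM] D. Gabai, R. Meyerhoff, P. Milley, *Minimum volume cusped hyperbolic three-manifolds*, J. Amer. Math. Soc. 22 (2009).

[HT] A. Hatcher, W. Thurston, *Incompressible surfaces in 2-bridge knot complements*, Invent. Math. 79 (1985).

[K1] T. Kobayashi, *Classification of unknotting tunnels for two bridge knots*, Geom. Topol. Monogr. 2 (1999).

[K2] T. Kobayashi, *Heegaard splittings of exteriors of two bridge knots*, Geom. Topol. 5 (2001), 609–650.

[La] M. Lackenby, *An algorithm to determine the Heegaard genus of simple 3-manifolds*, Algebr. Geom. Topol. 8 (2008); arXiv:0709.0376.

[Mc] C. McMullen, *Polynomial invariants for fibered 3-manifolds and Teichmüller geodesics for foliations*, Ann. Sci. École Norm. Sup. 33 (2000).

[MP] B. Martelli, C. Petronio, *Dehn filling of the "magic" 3-manifold*, Comm. Anal. Geom. 14 (2006).

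[MR] Y. Moriah, J. H. Rubinstein, *Heegaard structures of negatively curved 3-manifolds*, Comm. Anal. Geom. 5 (1997).

[MS] Y. Moriah, J. Schultens, *Irreducible Heegaard splittings of Seifert fibered spaces are either vertical or horizontal*, Topology 37 (1998).

[Ri] Y. Rieck, *Heegaard structures of manifolds in the Dehn filling space*, Topology 39 (2000).

[RS1] Y. Rieck, E. Sedgwick, *Finiteness results for Heegaard surfaces in surgered manifolds*, Comm. Anal. Geom. 9 (2001).

[RS2] Y. Rieck, E. Sedgwick, *Persistence of Heegaard structures under Dehn filling*, Topology Appl. 109 (2001).

[RuS] J. H. Rubinstein, M. Scharlemann, *Comparing Heegaard splittings of non-Haken 3-manifolds*, Topology 35 (1996).

[ST] M. Scharlemann, M. Tomova, *Uniqueness of bridge surfaces for 2-bridge knots*, Math. Proc. Cambridge Philos. Soc. 144 (2008); arXiv:math/0609567.

[Wa] F. Waldhausen, *Heegaard-Zerlegungen der 3-Sphäre*, Topology 7 (1968).
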